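\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\kk{\mathbb{K}}\def\N{\mathbb{N}}\def\Z{\mathbb{Z}}\def\R{\mathbb{R}}\def\C{\mathbb{C}}
\def\ot{\otimes}\def\be{\beta}\def\e{\epsilon}\def\La{\Lambda}\def\la{\lambda}\def\p{\partial}
\def\lh{\rightharpoonup}\def\rh{\leftharpoonup}
\def\DD{\mathcal{D}}\def\HH{\mathcal{H}}
\def\wt{\widetilde}\def\wh{\widehat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\tr}{tr}
\newcommand{\st}[1]{\langle #1\rangle}

\begin{document}

\title{Twisted quantum invariants detect the Seifert genus}
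\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\'opez Neumann and van der Veen showed that the twisted knot polynomials of a finite dimensional graded Hopf algebra $H$ have degree at most $2g(K)d(H)$. We refine this bound to an inclusion of Newton polytopes, valid for all $\Z^m$-gradings. We then prove that, for every $H$ and every knot, the refined bound is attained by some twisted invariant of a tensor power of $H$.

In particular, twisted ADO invariants at any one root of unity detect the Seifert genus. When the twisting representation is trivial, the genus is detected by the universal invariant as $H$ varies.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The degree of the Alexander polynomial of a knot $K\subset S^3$ is at most twice the Seifert genus $g(K)$. The inequality can be strict, but the gap closes if the polynomial is twisted by representations of the knot group. Friedl and Kim \cite{FK} proved a genus bound for twisted Alexander polynomials, and Friedl and Vidussi \cite{FV} proved that for each knot some representation attains it.

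L\'opez Neumann and van der Veen \cite{LNV} carried the first of these theorems over to quantum invariants. Let $H$ be a finite dimensional $\N^m$-graded Hopf algebra whose Drinfeld double is ribbon, and let $d(H)$ be its top total degree. A representation $\rho$ of the knot group by automorphisms of $H$ determines a Laurent polynomial $P_H^{\rho\ot\theta}(K)$ in $m$ variables, and they show that
\begin{equation}\label{eq:LNV}
\deg P_H^{\rho\ot\theta}(K)\leq 2g(K)\,d(H).
\end{equation}
Exterior algebras give the twisted Alexander polynomials. Borel parts of quantum groups at roots of unity give the ADO invariants \cite{ADO}.

Bounds of this kind are now known for many quantum invariants, and several of them are known to be attained by fibred knots. Outside the case of twisted Alexander polynomials, we know of none that has been shown to be attained by all knots. Whether Hopf algebras can detect the genus is asked in \cite[\S1.6]{LNV}. In this paper we carry over the second theorem, that of Friedl and Vidussi, and we do so for every $H$.

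\subsection{Main theorem}
Let $H=\bigoplus_{I\in\Z^m}H_I$ be a finite dimensional graded Hopf algebra, or Hopf superalgebra, over an algebraically closed field $\kk$ of characteristic zero. We assume that its double is ribbon. Let $\Aut^0(H)$ be the group of degree-preserving Hopf automorphisms that fix the cointegral and the two group-likes defining the ribbon structure. Write $X_K$ for the exterior of $K$. The construction of \cite{LNV}, recalled in Subsection \ref{subs:knots}, assigns to $\rho:\pi_1(X_K)\to\Aut^0(H)$ a Laurent polynomial $P_H^{\rho\ot\theta}(K)$ in $t_1,\dots,t_m$. We compare its Newton polytope with
\[
\Pi(H)=\text{the convex hull of }\{I\in\Z^m \mid H_I\neq0\}.
\]
The tensor power $H^{\ot N}$ carries the total $\Z^m$-grading, so $\Pi(H^{\ot N})=N\,\Pi(H)$.

\begin{Theorem}\label{thm:bound}
{\bf (Polytope bound)} For every knot $K$ and every $\rho:\pi_1(X_K)\to\Aut^0(H)$, the Newton polytope of $P_H^{\rho\ot\theta}(K)$ is contained in a translate of $2g(K)\,\Pi(H)$.
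\end{Theorem}

For an $\N^m$-grading, taking widths in the direction $(1,\dots,1)$ gives (\ref{eq:LNV}). A bound for $\Z^m$-gradings was expected in \cite[\S4]{LNV}. Our main theorem says that the polytope bound is optimal in every direction, for each knot separately.

\begin{Theorem}\label{thm:main}
{\bf (Genus detection)} For every $H$ and every knot $K$ there are $N\geq1$ and a homomorphism $\rho:\pi_1(X_K)\to\Aut^0(H^{\ot N})$ with finite image such that the Newton polytope of $P_{H^{\ot N}}^{\rho\ot\theta}(K)$ is a translate of $2g(K)\,\Pi(H^{\ot N})$. In particular, if $H$ is $\N^m$-graded and $d(H)>0$, then
\[
g(K)=\max_{N,\rho}\ \frac{\deg P_{H^{\ot N}}^{\rho\ot\theta}(K)}{2N\,d(H)}.
\]
\end{Theorem}

The representation $\rho$ only permutes the tensor factors and rescales their homogeneous components by roots of unity. Both theorems are cases of a statement about the Thurston norm of a link, Theorem \ref{thm:links}.

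It is suggested in \cite{LNV} that one might keep $\rho\equiv1$ and vary $H$. In that case $P_H^\theta(K)$ is one evaluation of a universal invariant $Z^\theta_H(K)$, a Laurent polynomial with coefficients in $H^*\ot H$ whose degree also obeys (\ref{eq:LNV}). For a group-like $\gamma\in H$ put $\e_\gamma(f\ot a)=f(\gamma)\e(a)$. Up to a monomial, $P_H^\theta(K)$ is $\e_1(Z_H^\theta(K))$.

\begin{Theorem}\label{thm:untwisted}
Let $H$ be $\N$-graded and let $K$ be a knot. There are $N\geq 1$, a finite subgroup $\Gamma\subset\Aut^0(H^{\ot N})$ and $\gamma\in\Gamma$ such that $\wh H=H^{\ot N}\rtimes\kk[\Gamma]$ satisfies
\[
\deg\e_\gamma\big(Z^\theta_{\wh H}(K)\big)=2g(K)\,d(\wh H).
\]
\end{Theorem}

We do not know whether $\rho\equiv1$ and $\gamma=1$ together suffice for some Hopf algebra. That form of the question remains open, as does its analogue for Lie superalgebras \cite[\S1.2]{GLN}.

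\subsection{ADO invariants}
Let $H_p$ be the Borel part of restricted quantum $\mathfrak{sl}_2$ at a $2p$-th root of unity, so that $d(H_p)=p-1$ and $P^\theta_{H_p}=ADO_p$ \cite{LNV}. For each fixed $p\geq2$, Theorem \ref{thm:main} gives a twisted invariant of degree exactly $2g(K)N(p-1)$.

The untwisted polynomials cannot do this, even if $p$ varies. They are determined by the colored Jones polynomials \cite{Wil}, which are invariant under mutation \cite{MT}. The Conway and Kinoshita--Terasaka knots are mutants of genus $3$ and $2$ \cite{Gab2}.

\subsection{The higher rank case}
Let $H$ be the Borel part of a simply-laced small quantum group whose root vectors have nilpotency order $p$. Then $\Pi(H)$ is the Minkowski sum of the segments $[0,(p-1)\alpha]$ over the positive roots $\alpha$. The bounds of \cite{LNV2} on the degree in each variable correspond to the smallest box containing this polytope. For $\mathfrak{sl}_3$ it is a hexagon, and each of the five genus one polynomials tabulated in \cite[\S1.5]{LNV} has Newton polygon a translate of $2\Pi(H)$.

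\subsection{Related results}
Genus bounds have been proved for unrolled quantum groups \cite{LNV2}, for the Links--Gould invariant \cite{KT} and for Lie superalgebras of type I \cite{GLN}. The last of these is attained whenever the Alexander bound is. The ADO bounds are attained by fibred links, by \cite{LNV3} for $\mathfrak{sl}_2$ and by \cite{LNV4} in type ADE. Their sharpness in general is left open in \cite{LNV4}.

For $H=\La(\C)$, Theorem \ref{thm:main} is the case of knots of the theorem of Friedl and Vidussi \cite{FV}. The plan of passing to a cover in which the class is a limit of fibred classes \cite{Agol}, and then twisting by a generic character, is theirs. Their proof rests on the fact that the Alexander polynomial of a fibred class is a determinant with nonzero extreme coefficients. For a general $H$ we obtain a trace, whose extreme coefficients can vanish, and we remove this problem with a further cyclic cover.

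To work in covers we need a Heegaard diagram formula for $P_H^{\rho\ot\theta}$. When $S^2=\mathrm{id}$, one is due to L\'opez Neumann \cite{LN1,LN2}, but this condition fails for quantum groups. Our formula is a sutured and twisted form of Kuperberg's non-involutory state sum \cite{Kup}, from which we take the use of vector fields. For closed manifolds, that state sum is compared with invariants of the double in \cite{CC}. Symmetrized integrals are used for the same purpose in \cite{CGPT}, in the unimodular case. Our diagrams for fibrations are modelled on those of \cite{HKM}.

\subsection{Plan of the paper}
Section \ref{sect:hopf} collects the identities for integrals that we use. In Section \ref{sect:sum} we define the state sum, follow it through Heegaard moves and covers, and identify it with $P_H^{\rho\ot\theta}$. Theorems \ref{thm:bound} and \ref{thm:main} are proved in Section \ref{sect:proof}, and Theorem \ref{thm:untwisted} in Section \ref{sect:untwisted}. We write the proofs for ordinary Hopf algebras. The changes for superalgebras are in Subsection \ref{subs:super}.

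\section{Hopf algebra preliminaries}\label{sect:hopf}

\subsection{Graded Hopf algebras}
We use Sweedler's notation, and for $f\in H^*$ we write $f\lh z=z_{(1)}f(z_{(2)})$ and $z\rh f=f(z_{(1)})z_{(2)}$. Let $\La_l\in H$ be a nonzero left cointegral and $\la_r\in H^*$ a nonzero right integral. The distinguished group-likes $\boldsymbol a\in H$ and $\boldsymbol\alpha\in H^*$ are defined by $z_{(1)}\la_r(z_{(2)})=\la_r(z)\boldsymbol a$ and $\La_lz=\boldsymbol\alpha(z)\La_l$. By \cite{KR}, a ribbon structure on the double is given by group-likes $b\in H$ and $\be\in H^*$ with $b^2=\boldsymbol a$, $\be^2=\boldsymbol\alpha$ and
\begin{equation}\label{eq:S2}
S^2(z)=b\,(\be\lh z\rh\be^{-1})\,b^{-1}.
\end{equation}
We fix such a pair, and use $(b^{\ot N},\be^{\ot N})$ for $H^{\ot N}$. It follows from (\ref{eq:S2}) that
\begin{equation}\label{eq:Sinv}
S^{-1}(z)=b^{-1}\,S(\be^{-1}\lh z\rh\be)\,b.
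\end{equation}

Let $R$ be a ring of Laurent polynomials over $\kk$. We write $\doteq$ for equality up to a unit of $R$. Let $\Aut_R(H)$ be the group of degree-preserving $R$-linear Hopf automorphisms of $H\ot R$ that fix $b$ and $\be$. They multiply integrals and cointegrals by units. For $u\in(R^\times)^m$ let $\theta_u$ act on $H_I$ by $u^I$. Group-likes have degree zero, because a torus acts trivially on a finite set. Hence $\theta_u$ is a central element of $\Aut_R(H)$.

The cointegral is homogeneous, say of degree $|\La|$, and $\la_r$ vanishes in all other degrees. The form $\la_r(zz')$ and the tensor $\Delta(\La_l)$ are nondegenerate. So $H_I$ is dual to $H_{|\La|-I}$, and $-\Pi(H)$ is a translate of $\Pi(H)$.

\subsection{Symmetrized integrals}
Put $\La=\La_l\rh\be$ and $\la(z)=\la_r(bz)$.

\begin{lemma}\label{lem:int}
The following hold for all $z,z'\in H$ and $n,n'\in\Z$.
\begin{enumerate}
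\item $z\La=\be^{-1}(z)\La$, \ $\La z=\be(z)\La$, \ $z_{(1)}\la(z_{(2)})=\la(z)b$, \ $\la(z_{(1)})z_{(2)}=\la(z)b^{-1}$.
\item $\La_{(2)}\ot\La_{(1)}=\La_{(1)}\ot b\La_{(2)}b$ \ and \ $\la(zz')=\la\big((\be\lh z'\rh\be)z\big)$.
\item $S(\La)\doteq\La$, \ $\la\circ S\doteq\la$, \ $\be^n\lh\La\doteq\La\rh\be^n$, \ and $\la\big(b^n(\La\rh\be^{n'})\big)\neq0$.
\item The map $z\mapsto\la\big((\be\lh z)S(\La_{(1)})b\big)\La_{(2)}$ is a nonzero multiple of the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the definitions, since $z\mapsto z\rh\be$ is an algebra automorphism and $b$ is group-like. For (2) we use Radford's identities \cite[Theorem 3]{Rad}
\[
\La_{l(2)}\ot\La_{l(1)}=\La_{l(1)}\ot S^2(\La_{l(2)})\boldsymbol a,\qquad \la_r(zz')=\la_r\big(S^2(z'\rh\boldsymbol\alpha)z\big).
\]
The second of these and (\ref{eq:S2}) give the formula for $\la$. Applying $\rh\be$ to the right factor of the first gives $\La_{(2)}\ot\La_{(1)}=\La'_{(1)}\ot b\La'_{(2)}b$ with $\La'=\be(\boldsymbol a)\,\be\lh\La_l$. Applying $\mathrm{id}\ot\e$ shows that $\La'=\La$.

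By uniqueness of cointegrals, the elements on which left multiplication acts by a given character form a line. This gives the first and third claims of (3), and the second is dual to the first. The scalar in the last claim is a nonzero multiple of $\la_r(\La_l)\neq0$, by (1).

Finally, $\La z=\be(z)\La$ implies $\La_{(1)}\ot\La_{(2)}z=\La_{(1)}S^{-1}(\be\lh z)\ot\La_{(2)}$. Applying $\la\circ S$ to the first factor gives $b^{-1}z\doteq\la\big((\be\lh z)S(\La_{(1)})\big)\La_{(2)}$. Multiply on the left by $b$ and use $\La_{(1)}\ot b\La_{(2)}\doteq b^{-1}\La_{(1)}\ot\La_{(2)}$ to get (4).
\end{proof}

Identity (\ref{eq:S2}) and parts (1) and (2) are self-dual. They keep their form when $(H,b,\be,\La,\la)$ is replaced by $(H^*,\be^{-1},b^{-1},\la,\La)$.

\section{Twisted state sums of Heegaard diagrams}\label{sect:sum}

\subsection{Decorated diagrams}
Let $M$ be a compact oriented 3-manifold, possibly disconnected, without closed components and with boundary a union of tori. We suppose that each torus is divided by essential curves, the \emph{sutures}, into annuli that belong alternately to $R_-$ and $R_+$. Link exteriors are given two meridional sutures on each torus, and covers are given the lifted sutures.

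A \emph{Heegaard diagram} of $M$ consists of a surface $\Sigma\subset M$ bounded by the sutures and two systems of disjoint curves $x=\{x_i\}$ and $y=\{y_j\}$ on $\Sigma$. The surface splits $M$ into compression bodies $U_x\supset R_-$ and $U_y\supset R_+$, and is oriented as part of $\p U_x$. The two systems bound discs in $U_x$ and $U_y$ that compress $\Sigma$ to $R_-$ and $R_+$. Any two diagrams of $M$ are related by isotopies, handleslides, stabilizations and destabilizations; see \cite[Proposition 2.15]{Juh} and \cite{JTZ}.

A \emph{decoration} consists of an orientation and a basepoint on each curve, and two vector fields $v,w$ on $\Sigma$. The field $v$ is positively tangent to each $x_i$ and vanishes only at the basepoints of the $x_i$. Near such a point, $v=\bar\zeta^2$ in an oriented complex coordinate $\zeta$ for which $x_i$ is the real axis, so the zero has index $-2$. The field $w$ satisfies the same conditions for the $y_j$. Decorations exist because every component of $\Sigma\setminus x$ and of $\Sigma\setminus y$ meets $\p\Sigma$.

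A crossing $p\in x_i\cap y_j$ has sign $\e_p=1$ if the tangents of $x_i$ and $y_j$ form a positive basis, and $\e_p=-1$ otherwise. We take crossings to be orthogonal, and we measure angles counterclockwise in full turns. The crossings cut the curves into \emph{edges}. For an edge $e$ of $y$ let $\Theta(e)$ be the change along $e$ of the angle from $v$ to the tangent. For an edge of $x$ use $w$ in place of $v$. The \emph{label} of an edge $e$ running from $p$ to $q$ is the integer
\begin{equation}\label{eq:label}
n(e)=\frac{\e_q-\e_p}{4}-\Theta(e)\quad(e\subset y),\qquad n(e)=\frac{\e_p-\e_q}{4}-\Theta(e)\quad(e\subset x).
\end{equation}
A curve without crossings is a single edge with label $-\Theta$. In all cases $n(e)$ counts the points where the tangent is opposite to the field, with sign $+$ when it is turning clockwise. The labels on a curve add up to minus its rotation number.

\subsection{The state sum}
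Let $\DD$ be a decorated diagram of $M$. Let $\HH$ be a local system on $M$ with fibre $H\ot R$ and monodromy in $\Aut_R(H)$. Each curve bounds a disc in $M$, so we may trivialize $\HH$ along it.

List the crossings on $x_i$ starting from the basepoint, and let $e_1,\dots,e_k$ be the edges that end at them. To $x_i$ we assign the tensor $\Phi_i(\La)$, where $\Phi_i$ is the algebra homomorphism
\[
\Phi_i(z)=(z_{(1)}\rh\be^{n(e_1)})\ot\dots\ot(z_{(k)}\rh\be^{n(e_k)}).
\]
To $y_j$, with edges $f_1,\dots,f_l$ listed in the same way, we assign the functional
\[
z_1\ot\dots\ot z_l\mapsto\la\big(b^{n(f_1)}z_1\cdots b^{n(f_l)}z_l\big).
\]
A curve without crossings and with label $n$ contributes $\be^n(\La)$ or $\la(b^n)$. At a crossing of $x_i$ and $y_j$, we take the corresponding factor of $\Phi_i(\La)$, change from the trivialization along $x_i$ to that along $y_j$, apply $S$ if the crossing is negative, and feed the result to $y_j$. The full contraction is the \emph{state sum}
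\[
\st{\DD,\HH}\in R,
\]
which is well defined up to a unit. By Lemma \ref{lem:int}(2) and (3), the label of an edge containing a basepoint may be distributed in any way between the two sides of the basepoint. We will also use that multiplication by $b$ commutes with $\be\lh$ and $\rh\be$ up to nonzero constants.

For $\phi\in H^1(M;\Z)$ let $\theta_u^\phi$ be the local system with monodromy $\theta_u^{\phi(\cdot)}$. We write $\HH\theta_u^\phi$ for $\HH$ twisted by it.

\subsection{Elementary properties}
Two decorated diagrams of $M$ are \emph{equivalent} if their state sums agree up to units for all $H$, $R$ and $\HH$. The state sum may depend on the decoration. We only need to carry a given decoration through Heegaard moves.

Exchange $(x,v)$ with $(y,w)$ and reverse the orientation of $\Sigma$. This preserves the signs of crossings and negates all labels. If we also replace $(H,b,\be)$ by $(H^*,\be^{-1},b^{-1})$ and $\HH$ by its dual, we get the same contraction. By this duality it is enough to treat each move for one of the two systems.

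\begin{lemma}\label{lem:isotopy}
Moving $(x,v)$ by an isotopy of $\Sigma$, with $(y,w)$ fixed, gives an equivalent diagram. In particular, basepoints may be slid along their curves.
\end{lemma}

\begin{proof}
In a generic isotopy the contraction changes only when a crossing passes a basepoint or a bigon is created or removed.

Let the basepoint of $x_i$ move forward past a positive crossing $p$ with $y_j$. In the coordinate $\zeta$, the curve $y_j$ is a line $\mathrm{Re}\,\zeta=c$ pointing up, and $c$ changes from positive to negative. The angle from $v$ to the tangent of $y_j$ is $\frac14+2\arg\zeta$, so the labels of both edges of $y_j$ at $p$ increase by one. This replaces the factor $z$ at $p$ by $bzb$. By Lemma \ref{lem:int}(2), that compensates for moving $p$ from the first position on $x_i$ to the last. At a negative crossing both labels decrease by one, and $S(bzb)=b^{-1}S(z)b^{-1}$. Basepoints on $y$ follow by duality.

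Now consider a small bigon with sides $e\subset x_i$ and $f\subset y_j$, where $e$ runs from $p$ to $q$. The sum of the labels between two persisting crossings of a curve does not change. So we must show that the bigon contracts to $z\mapsto\be^{n(e)}(z)\,b^{n(f)}$. If $f$ also runs from $p$ to $q$, then $n(e)=n(f)=0$ and this is the antipode axiom. Otherwise $n(e)=n(f)=\e_p$, and the two cases are
\[
\be(z_{(2)})\,S(z_{(3)})\,b\,z_{(1)}=\be(z)b,\qquad \be^{-1}(z_{(2)})\,z_{(3)}\,b^{-1}S(z_{(1)})=\be^{-1}(z)b^{-1}.
\]
These follow by substituting (\ref{eq:Sinv}) into $S^{-1}(z_{(2)})z_{(1)}=\e(z)1=z_{(2)}S^{-1}(z_{(1)})$.
\end{proof}

\begin{lemma}\label{lem:reverse}
Reversing $x_i$, and rotating $v$ clockwise by half a turn in a thin neighbourhood of $x_i$, gives an equivalent diagram.
\end{lemma}

\begin{proof}
Put $\delta_p=1$ if $p$ is a crossing on $x_i$ that is positive before the reversal, and $\delta_p=0$ otherwise. Let $n'$ denote the new labels. For an edge running from $p$ to $q$ in the old orientation, (\ref{eq:label}) gives
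\[
n(f)=n'(f)+\delta_q-\delta_p\quad(f\subset y),\qquad n(e)=-n'(e)+\delta_p-\delta_q\quad(e\subset x_i).
\]
Compute the new state sum with $S(\La)\doteq\La$ on $x_i$. The antipode restores the old order of the Sweedler factors and turns $\be^{n'(e)}$ into $\be^{-n'(e)}$. A formerly negative crossing now carries $S$, as it did before. A formerly positive crossing carries $S^2$. By (\ref{eq:S2}), this inserts $b$ before and $b^{-1}$ after the crossing on $y$, and $\be^{-1}$ before and $\be$ after it on $x_i$. These insertions are the terms $\delta$ above.
\end{proof}

\begin{lemma}\label{lem:slide}
A diagram obtained from a decorated diagram by a handleslide has an equivalent decoration.
\end{lemma}

\begin{proof}
Let $x_1$ slide over $x_2$ along an arc. By Lemma \ref{lem:isotopy} we may assume that the arc misses $y$ and the basepoint of $x_1$, and ends at the basepoint of $x_2$. By Lemma \ref{lem:reverse} we may assume that it leaves both curves on their left. Thicken it to a rectangle $Q$ whose bottom side lies on $x_1$ and points right, and whose top side lies on $x_2$ and points left.

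Going up the left side of $Q$, the field $v$ turns by $\frac12$ plus an integer. Two applications of Lemma \ref{lem:reverse} rotate $v$ by a full turn near $x_2$, so we can make this integer zero. Half of the index $-2$ of the zero on the top side lies in $Q$. Hence $v$ also turns by $\frac12$ going down the right side.

The new curve $x_1'$ follows $x_1$, goes up the left side of $Q$, runs parallel to $x_2$, and returns down the right side. Its tangent turns exactly as $v$ does. After a homotopy $v$ is therefore tangent to $x_1'$, and we keep $v$ and $w$ as the decoration. The old edges of $y$ keep their labels, and the short new edges between $x_2$ and its parallel have label $0$. Away from $Q$, the edges of $x_1'$ have the labels of the edges they follow. The rotation number of $x_1'$ with respect to $w$ exceeds the sum of those of $x_1$ and $x_2$ by one. So the edges of $x_1'$ through $Q$ have total label $n(e_1)+n(e_2)-1$, where $e_i$ is the edge of $x_i$ along $Q$.

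Trivialize $\HH$ over the pair of pants of the slide. The part of $x_1'$ parallel to $x_2$ carries $\Phi_2(z)$ for a Sweedler factor $z$, and this uses $n(e_2)$ of the total. A curve of $y$ meets $x_2$ before its parallel at a positive crossing, and after it at a negative one. As $S$ reverses products, in both cases the two tensors are multiplied to
\[
\Phi_2(\La)\Phi_2(z)=\Phi_2(\La z)=\be(z)\,\Phi_2(\La).
\]
The parallel part is thus replaced by one more copy of $\be$. This restores the label $n(e_1)$, and we obtain the old contraction.
\end{proof}

\begin{proposition}\label{prop:transport}
Given a decorated diagram of $M$, every other Heegaard diagram of $M$ has an equivalent decoration.
\end{proposition}

\begin{proof}
It remains to consider a stabilization, which replaces a disc by a one-holed torus containing two curves that cross once. By the Poincar\'e--Hopf theorem, a nonvanishing field on the boundary circle extends over the disc without zeros exactly when it extends over the torus with one zero of index $-2$. The extension can be prescribed along one of the new curves, because the complement of that curve is connected. So decorations can be carried in both directions. By Lemma \ref{lem:reverse} we may take the new crossing to be positive. The new curves then contribute a factor $\la(b^n(\La\rh\be^{n'}))$, which is a unit.
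\end{proof}

Let $\pi:\wt M\to M$ be an $N$-sheeted cover, possibly disconnected. A decorated diagram $\DD$ of $M$ lifts to a decorated diagram $\wt\DD$ of $\wt M$. For a local system $\HH$ on $\wt M$, let $\pi_*\HH$ be the local system on $M$ whose fibre at a point is the tensor product of the fibres at its preimages. Its monodromy lies in $\Aut_R(H^{\ot N})$.

\begin{lemma}\label{lem:cover}
We have $\st{\wt\DD,\HH}\doteq\st{\DD,\pi_*\HH}$. Consequently, equivalent diagrams have equivalent lifts.
\end{lemma}

\begin{proof}
Each curve bounds a disc, so it has $N$ disjoint lifts with the same signs and labels. Its tensor for $H^{\ot N}$ is the tensor product of the tensors of these lifts. At a crossing, the change of trivialization of $\pi_*\HH$ matches the factors as the lifted curves cross. The two contractions are therefore the same.
\end{proof}

\subsection{Knot polynomials}\label{subs:knots}
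We recall the invariants of \cite[\S\S2--3]{LNV}. Here $R=\kk[t_1^{\pm1/2},\dots,t_m^{\pm1/2}]$. For an automorphism $\sigma$, the algebra $D_\sigma$ is $H^*\ot H\ot R$ with product
\[
(f\ot a)(f'\ot a')=f'_{(3)}(a_{(1)})\,f'_{(1)}\big(S^{-1}\sigma^{-1}(a_{(3)})\big)\,ff'_{(2)}\ot a_{(2)}a'.
\]
These algebras are related by the isomorphisms $\varphi_\sigma(f\ot a)=f\circ\sigma^{-1}\ot\sigma(a)$. Take a diagram of $K$ as a long knot of writhe zero, with both strands pointing up at each crossing. Label the arc with meridian $\mu$ by $\rho(\mu)\theta_t$. Let $(h_i)$ and $(h^i)$ be dual bases of $H$ and $H^*$, and place beads on the diagram as follows.
\begin{itemize}
\item A positive crossing carries $\sum h_i\ot h^i$, and a negative one carries $\sum S(h_i)\ot h^i$. The first factor is on the overpass. The second is on the underpass, to the left of the overpass.
\item A cap oriented to the right carries the pivot, which is $\be\ot b$ up to a unit. A cup oriented to the right carries its inverse.
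\end{itemize}
Slide all beads to the end of the knot and multiply them from right to left. A bead that passes under an arc labelled $\sigma$ is acted on by $\varphi_\sigma$ if it goes from right to left, and by $\varphi_\sigma^{-1}$ otherwise. The result is the universal invariant $Z^{\rho\ot\theta}_H(K)$, and $P_H^{\rho\ot\theta}(K)\doteq\e_1(Z_H^{\rho\ot\theta}(K))$. In \cite{LNV} the bead $h^i$ sits on the right of the overpass and $h_i$ is replaced by $\sigma(h_i)$. This is the same rule, since $\sum\sigma(h_i)\ot\varphi_\sigma(h^i)=\sum h_i\ot h^i$.

Let $\HH_\rho$ be the local system on $X_K$ in which passing from right to left under the arc with meridian $\mu$ acts by $\rho(\mu)$. The labels $\rho(\mu)\theta_t$ give in the same way the system $\HH_\rho\theta_t^\phi$, for a generator $\phi$ of $H^1(X_K;\Z)$.

\begin{proposition}\label{prop:knot}
There is a decorated diagram $\DD_K$ of $X_K$ such that, for all $H$ and $\rho$,
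\[
P_H^{\rho\ot\theta}(K)\doteq\st{\DD_K,\HH_\rho\theta_t^\phi}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: evaluation in a module.} Transposing the left module $D_\sigma\ot_H\kk=H^*$ makes $H$ a right $D_\sigma$-module, with
\[
z\cdot f=z\rh f,\qquad z\cdot a=S^{-1}\sigma^{-1}(a_{(2)})\,z\,a_{(1)}\qquad(f\in H^*,\ a\in H).
\]
These actions are compatible with the maps $\varphi$, and $\e_1(Z)=\e(1\cdot Z)$. So $\e_1(Z)$ is computed by letting $1\in H$ flow along the knot against its orientation, acting by each bead, and applying $\e$ at the end.

Divide the diagram, in the order of this flow, into overarcs and underarcs $o_1,u_1,\dots,o_l,u_l$. After a planar isotopy the overarcs are vertical segments along which the knot points up. Now reflect the plane in a horizontal line and orient all arcs by the flow, so that the flow goes up the overarcs. From here on, directions refer to the reflected plane. Suppose an underarc carrying $z'$ crosses an overarc carrying $z$. Then
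\[
z\ot z'\mapsto S^{-1}(z'_{(2)})\,z\,z'_{(1)}\ot z'_{(3)}\qquad\text{or}\qquad z\ot z'\mapsto z'_{(1)}\,z\,S(z'_{(2)})\ot z'_{(3)},
\]
according as it crosses from left to right or from right to left. We have suppressed the parallel transport: the factor written before $z$ is taken on the right of the overarc, and the factor written after $z$ is taken on its left. The pivots lie on the underarcs, where each full counterclockwise turn acts by $z'\mapsto b(z'\rh\be^{-1})b^{-1}$ up to a unit.

Let $\vartheta$ be the continuous angle from the upward direction to the tangent of $u_i$, starting at $0$. At a crossing and at the end of $u_i$, the net number of turns made so far is the integer $j$ nearest to $\vartheta$.

\emph{Step 2: the Heegaard diagram.} Take a disc containing the picture, and puncture it at the start of $o_1$. Make a hole at each end of each $u_i$, and join these two holes by a tube running under $u_i$. This is $\Sigma$, and we orient $X_K$ so that $\Sigma$ has the orientation of the reflected plane. Let $x_i$ be $u_i$ closed up through its tube. Let $y_i$ be a thin clockwise oval around $o_i$ that encloses the holes, or the puncture, at its ends. This is the usual Heegaard diagram of a bridge presentation, with $U_y$ above the plane.

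The oval $y_i$ has a negative crossing with $x_i$ at its top, and a positive crossing with $x_{i-1}$ at its bottom if $i>1$. Each underpass adds a positive crossing where it enters the oval and a negative one where it leaves. Put the basepoint of $x_i$ on the tube, and that of $y_i$ just after the top crossing.

Insert the identity map of Lemma \ref{lem:int}(4) at the end of each overarc. Step 1 then becomes a contraction of the same shape as the state sum of this diagram, with the same parallel transports. We read off the powers of $b$ and $\be$ on its edges. Let $\tau$ be the angle from the upward direction to the tangent of $y_i$. Choose it continuous away from the basepoint, with values $\frac12,\frac14,0,-\frac14$ on the right side, bottom, left side and top. For a crossing $p$ put
\[
\kappa(p)=\vartheta(p)-\tau(p)+\e_p/4.
\]
Then $\kappa=0$ at the top crossings. At the negative crossings on right sides, which are those carrying $S^{-1}$, we have $\kappa=j-1$. At all other crossings $\kappa=j$.

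Expand $S^{-1}$ by (\ref{eq:Sinv}). Together with the pivots, this conjugates the factor at each crossing $p$ by $b^{\kappa(p)}$. It also puts $\be^{\kappa(p)-\kappa(q)}$ on each edge of $x$ that runs from $p$ to $q$ and avoids the tubes. The operator $\be\lh$ in Lemma \ref{lem:int}(4) is multiplicative, so it acts on each factor of $z$. It contributes $\be$ after each positive crossing and $\be^{-1}$ before each negative one. These cancel on the edges that cross the oval, and only an edge through a tube is affected. The last factor $b$ in that lemma lies on the edge of $y_i$ containing the basepoint. So the exponent on an edge from $p$ to $q$ is
\begin{equation}\label{eq:exponents}
\begin{cases}
\kappa(q)-\kappa(p)&\text{on $y$, plus $1$ if the edge contains a basepoint,}\\
\kappa(p)-\kappa(q)&\text{on $x$, away from the tubes.}
\end{cases}
\end{equation}
On the edges through the tubes the exponents are some integers that depend only on the diagram.

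\emph{Step 3: the vector fields.} Extend $\vartheta$ to a function on the disc that is constant near each hole. Let $v$ be the upward field rotated by $\vartheta$. By Poincar\'e--Hopf, it extends over each tube, tangent to $x_i$, with one zero of index $-2$.

Next, cut a slit inside each oval from its basepoint to its upper hole, missing $x$. Extend $\tau$ continuously to the slit disc, so that near each basepoint it is the angle of the model field $\bar\zeta^2$. Its values on the two sides of a slit can then be taken to differ by $2$. Let $w$ be the upward field rotated by $\tau$. It has winding number $2$ around the upper hole of each oval, and $0$ around the other holes. Each tube joins a hole of the first kind to one of the second, so $w$ extends over the tubes without zeros.

For these fields, $\Theta$ is the change of $\tau-\vartheta$ on edges of $y$, minus $1$ if the edge contains a basepoint. On edges of $x$ away from the tubes it is the change of $\vartheta-\tau$. So the labels (\ref{eq:label}) are the exponents (\ref{eq:exponents}). Finally, twisting $w$ by a full turn across a tube changes the label of the edge through that tube by $\pm1$, and changes no other label. Hence the remaining exponents are realized too.
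\end{proof}

\section{Proof of Theorems \ref{thm:bound} and \ref{thm:main}}\label{sect:proof}

Put $\Pi=\Pi(H)$. For polytopes we write $A\preceq B$ if $A$ lies in a translate of $B$, and $A\sim B$ if they are translates. We write $\Newt_t$ for the Newton polytope in the variables $t$, treating any other variables as coefficients.

\subsection{Formulas from surfaces}
Call a properly embedded oriented surface $F\subset M$ \emph{adapted} if it has no closed components, each of its boundary circles meets the sutures, and $\p_\pm F=F\cap R_\pm$ consists of arcs that cross the annuli of $R_\pm$. Then $F$ is obtained from a collar of $\p_-F$ by attaching
\[
r(F)=\#\{\text{arcs of }\p_-F\}-\chi(F)
\]
1-handles. The cocores form a \emph{basis} $c$ of $F$, that is, a system of disjoint arcs with ends on $\p_+F$ that cuts $F$ into discs containing exactly one arc of $\p_-F$ each. The cores, extended to $\p_-F$, form the \emph{dual system} $d$, and $c_i$ meets $d_j$ in $\delta_{ij}$ points. A Seifert surface of genus $g$ for a knot is adapted, with $r(F)=2g$.

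\begin{proposition}\label{prop:upper}
Let $\phi$ be dual to an adapted surface $F\subset M$. For every decorated diagram $\DD$, every $\HH$ over $R$, and new variables $t$,
\[
\Newt_t\st{\DD,\HH\theta_t^\phi}\preceq r(F)\,\Pi.
\]
\end{proposition}

\begin{proof}
Cut $M$ along $F$ to get $Y$. Let $R_-(Y)$ be the union of one copy of $F$ with the pieces of $R_-$. Let $R_+(Y)$ be the union of the other copy with the pieces of $R_+$. Split $Y$ into two compression bodies, obtained by attaching 1-handles to collars of $R_-(Y)$ and $R_+(Y)$.

The collar of $R_-(Y)$ is itself obtained from a collar of the pieces of $R_-$ by attaching 1-handles, with cocores $c_i\times[0,1]$. The same holds for $R_+(Y)$ and the discs $d_i\times[0,1]$. Regluing therefore gives a Heegaard diagram of $M$ whose surface contains $F$, and whose curves meet $F$ in $c$ and $d$. By Proposition \ref{prop:transport} we may compute with this diagram.

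All the discs lie in $Y$, where $\theta_t^\phi$ is trivial. So $t$ enters the state sum only at the $r=r(F)$ crossings $c_i\cap d_i$, as $\theta_t$ at all of them or as $\theta_t^{-1}$ at all of them. Decompose the factors at these crossings by degree. Every monomial then has the form $t^{\pm(I_1+\dots+I_r)}$ with all $H_{I_i}\neq0$. Since $-\Pi\sim\Pi$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Combine Proposition \ref{prop:knot} with Proposition \ref{prop:upper} for a Seifert surface of minimal genus.
\end{proof}

\subsection{Fibred classes}
An \emph{arc slide} moves one end of an arc of a basis along $\p_+F$ and over another arc of the basis. The next lemma is standard, but the version in \cite[\S3.1]{HKM} has an extra hypothesis, so we give a proof.

\begin{lemma}\label{lem:bases}
Any two bases of $F$ are related by isotopies and arc slides.
\end{lemma}

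\begin{proof}
Call a system of disjoint arcs with ends on $\p_+F$ \emph{full} if it cuts $F$ into discs containing at most one arc of $\p_-F$ each. In its dual graph, identify all the vertices whose discs meet $\p_-F$. The bases contained in the system are the complements of the spanning trees of this graph. So a full system contains a basis, and any two of its bases are joined by exchanging one arc at a time. This applies in particular to two disjoint bases.

If bases $c$ and $c'$ intersect, follow an arc of $c'$ from an endpoint to its first intersection with $c$, say on $c_i$. Surger $c_i$ along this segment into two arcs. Replacing $c_i$ by these gives a full system that can be made disjoint from $c$ and has fewer intersections with $c'$. By induction, it suffices to treat two bases that differ in one arc.

Cut along their common arcs. Apart from discs with one arc of $\p_-F$, this leaves either a disc with two such arcs or an annulus with one. The remaining arc of the basis separates the two arcs in the first case, and joins the two boundary circles in the second. In both cases it is unique up to sliding its ends along the boundary without crossing $\p_-F$. This is a sequence of arc slides.
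\end{proof}

Suppose now that $M$ fibres over the circle, with sutures transverse to the fibres. Let the fibre $F$ be adapted and dual to $\eta\in H^1(M;\Z)$. We do not require $F$ to be connected. Let $M_k$ be the $k$-fold cyclic cover given by $\eta$ modulo $k$, and let $\DD_k$ be the lift of a decorated diagram $\DD$. We denote a class and its pullbacks by the same letter.

\begin{proposition}\label{prop:fibred}
Let $r=r(F)$. There is an invertible degree-preserving endomorphism $T$ of $H^{\ot r}$ such that, for all $k\geq1$,
\[
\st{\DD_k,\theta_t^\eta}\doteq\tr\big((T\theta_t^{\pm1})^k\big).
\]
Consequently, there is a $k\geq1$ with $\Newt_t\st{\DD_k,\theta_t^\eta}\sim kr\,\Pi$.
\end{proposition}

\begin{proof}
Write $M$ as $F\times[0,2l]$ with its ends glued by a monodromy that preserves $\p_\pm F$. By Lemma \ref{lem:bases} there are bases $c^0,\dots,c^l$ such that the gluing identifies $c^l$ with $c^0$, and consecutive bases are isotopic or differ by one slide. Let $d^i$ be dual to $c^i$. The slabs $F\times[2i,2i+1]$ and a collar of $R_-$ form a compression body. The other slabs and a collar of $R_+$ form a second one. This gives a Heegaard diagram with curves
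\[
x^i_j=\p\big(c^i_j\times[2i,2i+1]\big),\qquad y^i_j=\p\big(d^i_j\times[2i+1,2i+2]\big),
\]
whose crossings all lie on the integer levels. By Proposition \ref{prop:transport} and Lemma \ref{lem:cover}, we may assume that $\DD$ is this diagram with some decoration. Slide the basepoints off the levels.

Each curve has two halves, on consecutive levels. Between its halves, a curve of $x$ contributes $\Delta(\La)$ and a curve of $y$ contributes the form $\la(zz')$, up to invertible modifications by $\be$ and $b$. Both are nondegenerate. At level $2i+1$ the arcs $c^i$ and $d^i$ are dual. Contracting the crossings there turns the curves $x^i_j,y^i_j$ into an invertible map from $H^{\ot r}$, placed at level $2i+2$, to $H^{\ot r}$, placed at level $2i$. It preserves the degree, because $\La$ and $\la$ have opposite degrees.

At level $2i+2$, each arc of $c^{i+1}$ meets its partner in $d^i$ once, and a slide produces one further crossing. The labels can be absorbed into invertible maps of single tensor factors. Up to such maps, this level contributes the identity, or a map that acts on two factors by
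\[
z\ot z'\mapsto z_{(1)}\ot S^\delta(z_{(2)})\,z',\qquad\delta\in\{0,1\},
\]
where the product or coproduct may be the opposite one. This map has an inverse of the same form, with $S^\delta$ replaced by $S^{\delta+1}$ or $S^{\delta-1}$.

Let $T$ be the composite of all these maps. The system $\theta_t^\eta$ inserts $\theta_t^{\pm1}$ at level $0$, so the state sum is $\tr(T\theta_t^{\pm1})$. The diagram $\DD_k$ repeats the same layers and labels $k$ times, which proves the formula.

Let $T_J$ be the restriction of $T$ to degree $J$. The state sum is $\sum_Jt^{\pm kJ}\tr(T_J^k)$. For each vertex $I$ of $\Pi$, the part of degree $rI$ is $H_I^{\ot r}\neq0$. The operator $\bigotimes_IT_{rI}$, taken over all vertices, is invertible and hence not nilpotent. In characteristic zero, it follows that
\[
\prod_I\tr(T_{rI}^k)=\tr\Big(\big({\textstyle\bigotimes_I}T_{rI}\big)^k\Big)\neq0
\]
for some $k\geq1$. For this $k$, every vertex of $\pm kr\,\Pi$ occurs with nonzero coefficient.
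\end{proof}

\subsection{The Thurston norm}
Let $X$ be the exterior of a non-split link other than the unknot, with meridians $\mu_i$. It is irreducible and has incompressible boundary. We write $\|\cdot\|$ for the Thurston norm, and we use the following theorem.

\begin{theorem}\label{thm:agol}
For every nonzero $\phi\in H^1(X;\Z)$ there are a finite cover $\pi:\wt X\to X$ and an open convex cone $C\subset H^1(\wt X;\R)$ with the following properties.
\begin{enumerate}
\item The class $\pi^*\phi$ lies in the closure of $C$, and $\|\pi^*\phi\|=\deg(\pi)\,\|\phi\|$.
\item The norm is linear on the closure of $C$. Each integral class $\psi\in C$ is dual to the fibre $F$ of a fibration over the circle, and $\|\psi\|=-\chi(F)$.
\end{enumerate}
\end{theorem}

The existence of the cover is Agol's theorem \cite{Agol}. Its hypothesis, that $\pi_1(X)$ is virtually RFRS, holds by \cite{Wise,Liu,PW1,PW2}; see \cite[\S5]{FV}. The norm is multiplicative in covers by Gabai \cite{Gab1}, and the properties of the cone are due to Thurston \cite{Thu}.

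\begin{theorem}\label{thm:links}
Let $\DD$ be a decorated diagram of $X$. Let $\phi\in H^1(X;\Z)$ be nonzero on every meridian, and put $r(\phi)=\|\phi\|+\sum_i|\phi(\mu_i)|$.
\begin{enumerate}
\item For every $H$ and $\HH$ we have $\Newt_t\st{\DD,\HH\theta_t^\phi}\preceq r(\phi)\,\Pi(H)$.
\item For every $H$ there are $N\geq 1$ and a local system $\HH$ with fibre $H^{\ot N}$ such that $\Newt_t\st{\DD,\HH\theta_t^\phi}\sim r(\phi)\,\Pi(H^{\ot N})$. Its monodromy is finite, and consists of permutations of the factors composed with maps $\theta_u$ on the individual factors.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Choose a norm-minimizing surface $F$ dual to $\phi$, without discs or spheres, whose boundary curves on each torus are essential and coherently oriented. Closed components are null-homologous relative to $\p X$, so we discard them. After an isotopy $F$ is adapted and $r(F)=r(\phi)$. Apply Proposition \ref{prop:upper}.

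(2) Take $\wt X$ and $C$ from Theorem \ref{thm:agol}, and let $N_0$ be the degree of the cover. For a class $\psi$ on $\wt X$, let $\wt r(\psi)$ be $\|\psi\|$ plus the sum of the absolute values of $\psi$ on the cores of the annuli of $R_-$. Then $\wt r(\phi)=N_0\,r(\phi)$. Since $\phi$ is nonzero on every suture, there is an integral $\psi\in C$ with the same sign as $\phi$ on every suture. The class $\eta=\phi+\psi$ also lies in $C$, and
\[
\wt r(\eta)=\wt r(\phi)+\wt r(\psi).
\]
The fibrations of $\psi$ and $\eta$ can each be made transverse to the sutures. Their fibres are then adapted, with $r$ equal to $\wt r(\psi)$ and $\wt r(\eta)$.

Apply Proposition \ref{prop:fibred} to $\eta$ and the lift of $\DD$. This gives a $k$-fold cyclic cover $\wh X$ of $\wt X$. Let $\pi:\wh X\to X$ be the composite cover, of degree $N=kN_0$, and let $\wh\DD$ be the lift of $\DD$. With two sets of $m$ variables, put
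\[
W(t,s)=\st{\wh\DD,\theta_t^\phi\theta_s^\psi},\qquad A=\Newt_tW,\qquad B=\Newt_sW.
\]
By the choice of $k$, the Newton polytope of $W(t,t)$ is a translate of $k\,\wt r(\eta)\,\Pi$. It is also contained in $A+B$. Proposition \ref{prop:upper}, applied to the preimage of the fibre of $\psi$, gives $B\preceq k\,\wt r(\psi)\,\Pi$. Therefore
\[
k\,\wt r(\phi)\,\Pi+k\,\wt r(\psi)\,\Pi\ \preceq\ A+k\,\wt r(\psi)\,\Pi.
\]
Comparing support functions, we may cancel the common summand. So $N\,r(\phi)\,\Pi\preceq A$.

Tuples of roots of unity are Zariski dense in $(\kk^\times)^m$. So we can specialize $s$ to such a tuple $s_0$ without killing the coefficient of any monomial in $t$. Put $\HH=\pi_*(\theta_{s_0}^\psi)$, whose monodromy has the required form. Lemma \ref{lem:cover} gives
\[
\st{\DD,\HH\theta_t^\phi}\doteq W(t,s_0),
\]
and this has Newton polytope $A$. By part (1) for $H^{\ot N}$ we also have $A\preceq N\,r(\phi)\,\Pi$. Hence $A\sim N\,r(\phi)\,\Pi$.
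\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The unknot has $P_H^\theta=1$, so let $K$ be nontrivial. For the generator $\phi$ we have $\|\phi\|=2g(K)-1$, and so $r(\phi)=2g(K)$. Apply Theorem \ref{thm:links}(2) to $\DD_K$, and write the resulting local system as $\HH_\rho$.

It remains to make $\rho$ fix the cointegral $\La^{\ot N}$. It acts on this element by a character of $\pi_1(X_K)$ with finite image, and such a character factors through $\phi$. If $|\La|=0$, the character is trivial. Otherwise there is a tuple $u$ of roots of unity such that twisting by $\theta_u^\phi$ makes it trivial. This keeps the image finite. It replaces $t$ by $ut$ in the state sum, which does not change the Newton polytope. Now $\rho$ takes values in $\Aut^0(H^{\ot N})$, and Proposition \ref{prop:knot} gives the first statement. The formula for $g(K)$ follows from this and Theorem \ref{thm:bound} by taking widths in the direction $(1,\dots,1)$.\hfill$\square$

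\begin{remark}
If $K$ is fibred, Proposition \ref{prop:fibred} applies to $X_K$ itself. One can then take $\rho$ to be abelian, with the meridian permuting the tensor factors cyclically.
\end{remark}

\subsection{The super algebra case}\label{subs:super}
For a Hopf superalgebra, all formulas are read as composites of maps of super vector spaces, with the Koszul signs. The integrals may be odd, and Lemma \ref{lem:int} holds up to overall signs (see \cite[\S3]{Kup}), which do not affect $\doteq$. Two steps need a change.

First, the trace in Proposition \ref{prop:fibred} becomes a supertrace, which could vanish on all powers of $T$. On $M_k$ we have $\eta=k\eta'$, where $\eta'$ is dual to a single copy of $F$. Twist every local system on $M_k$ by $\iota^{\eta'}$, where $\iota$ is the parity automorphism of $H$. This inserts the parity operator once and turns the supertrace back into a trace. Proposition \ref{prop:upper} allows any such twist. The monodromy in Theorem \ref{thm:links}(2) may then involve $\iota$ on individual factors.

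Second, when $|\La|=0$ the representation $\rho$ may act on the cointegral by a sign. In that case replace it by the diagonal representation on $H^{\ot N}\ot H^{\ot N}$. This removes the sign and squares the state sum, so it doubles the Newton polytope.

\section{The case $\rho\equiv1$}\label{sect:untwisted}

\subsection{Smash products}
Let $A$ be an $\N$-graded Hopf algebra as in Section \ref{sect:hopf}, and let $\Gamma\subset\Aut^0(A)$ be finite. In $\wh A=A\rtimes\kk[\Gamma]$ the elements of $\Gamma$ are group-likes of degree zero, so $d(\wh A)=d(A)$. Extend $\be$ by $\be(\Gamma)=1$. Then $(b,\be)$ defines a ribbon structure on the double of $\wh A$. The symmetrized integrals are $\sum_{\gamma\in\Gamma}\La\gamma$ and $a\gamma\mapsto\la(a)\delta_{\gamma,1}$.

Consider the diagram $\DD_K$. Join the puncture to the outer boundary by an arc that misses $x$ and meets $y$ only at the bottom of $y_1$. The group $\pi_1(U_x)$ is free. It has one generator dual to the disc of each $x_i$, and one more, $\mu$, dual to this arc. The curves $y_j$ give the relations of $\pi_1(X_K)$.

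\begin{lemma}\label{lem:smash}
For $\gamma\in\Gamma$ we have
\[
\e_\gamma\big(Z^\theta_{\wh A}(K)\big)\doteq\sum_\sigma\st{\DD_K,\HH_\sigma\theta_t^\phi},
\]
for suitable representatives of the state sums of $A$ on the right. The sum is over the homomorphisms $\sigma:\pi_1(X_K)\to\Gamma$ with $\sigma(\mu)=\gamma$. If $A$ is replaced by $A^{\ot j}$ with the diagonal action of $\Gamma$, each summand is replaced by its $j$-th power.
\end{lemma}

\begin{proof}
In the module of Proposition \ref{prop:knot} we have $\e_\gamma(Z)=\e(\gamma\cdot Z)$. So we repeat that proof, starting the flow with $\gamma$ in place of $1$. Since $\gamma$ commutes with $b$ and $\be(\gamma)=1$, the result is the state sum for $\wh A$ with $\gamma$ inserted at the bottom of $y_1$.

Expand the cointegral on each $x_i$ as $\sum_{\gamma_i}\La\gamma_i$. A crossing on $x_i$ then supplies $a\gamma_i$ if it is positive and $\gamma_i^{-1}S(a)$ if it is negative, where $a\in A$. On each $y_j$, move all the group elements to the right. The integral vanishes unless their product is $1$. So the terms that survive are those for which $\gamma$ and the $\gamma_i$ define a homomorphism $\sigma$. Moving the group elements has acted on each factor from $A$ by the parallel transport of $\HH_\sigma$ along $y_j$. The term is therefore the state sum for $\HH_\sigma\theta_t^\phi$. For $A^{\ot j}$, each such contraction is a product of $j$ identical ones.
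\end{proof}

\subsection{Proof of Theorem \ref{thm:untwisted}}
Take $A=H^{\ot N}$ and $\rho$ from Theorem \ref{thm:main}. Let $\Gamma$ be the image of $\rho$, and let $\gamma=\rho(\mu)$. Denote the summands in Lemma \ref{lem:smash} by $W_\sigma(t)$, and let $e_+$ and $e_-$ be the largest and smallest exponents of $t$ that occur in any of them. The summand for $\sigma=\rho$ shows that $e_+-e_-\geq2g(K)d(A)$.

Let $a_\sigma^\pm$ be the coefficient of $t^{e_\pm}$ in $W_\sigma$. The coefficients of $t^{je_+}$ and $t^{je_-}$ in $\sum_\sigma W_\sigma^j$ have product
\[
\sum_{\sigma,\sigma'}(a^+_\sigma a^-_{\sigma'})^j.
\]
The numbers $a^+_\sigma a^-_{\sigma'}$ are not all zero, so this power sum is nonzero for some $j\geq1$. For that $j$, put $\wh H=A^{\ot j}\rtimes\kk[\Gamma]$. Lemma \ref{lem:smash} gives
\[
\deg\e_\gamma\big(Z^\theta_{\wh H}(K)\big)=j(e_+-e_-)\geq2g(K)\,d(\wh H).
\]
The opposite inequality holds because the whole universal invariant has degree at most $2g(K)\,d(\wh H)$, as shown in \cite[\S4.3]{LNV}.\hfill$\square$

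\end{document}
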